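\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\zb}{\bar{z}}
\newcommand{\met}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE\bf The Spherical Cap Conjecture for\\[2mm] Linear Weingarten Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a compact disc immersed in $\R^3$, $\Sp^3$ or $\Hy^3$, whose mean and extrinsic curvatures satisfy a linear relation, and whose boundary is mapped diffeomorphically onto a circle, is totally umbilical. No ellipticity, embeddedness, stability or size condition is assumed. This extends to all linear Weingarten surfaces the recent solution of the spherical cap conjecture for discs of constant mean curvature. The main tool is a sharp boundary inequality for abstract Codazzi pairs. We also show that the hypothesis on the boundary is necessary, even for constant mean curvature: for every odd $m\geq3$ there are non spherical immersed discs whose boundary covers a circle $m$ times.
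\end{abstract}

\section{Introduction}

A surface immersed in $\R^3$, $\Sp^3$ or $\Hy^3$ is a \emph{linear Weingarten surface} if its mean curvature $H$ and its extrinsic curvature $K$ satisfy
\begin{equation}\label{lw}
2aH+bK=c,\qquad a,b,c\in\R,\quad (a,b)\neq(0,0).
\end{equation}
This family contains the surfaces of constant mean curvature, those of constant Gaussian curvature, and their parallel surfaces. Its simplest compact members with boundary are the caps that a circle cuts out of a totally umbilical surface. It is natural to ask whether these caps are the only immersed discs of the family bounded by a circle.

For $b=0$ this question is the \emph{spherical cap conjecture} for discs (see \cite{Lo1}). Kapouleas \cite{Ka} showed that the restriction on the topology is needed. For decades the conjecture was known only under further assumptions, such as an area bound \cite{LM} or stability \cite{ALP}. It was proved in 2026 by Espinar \cite{Es} and by Maximo and Nunes \cite{MN} in $\R^3$, and then by L\'opez \cite{Lo2} in $\Sp^3$ and $\Hy^3$.

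Less is known for $b\neq0$. The global theory of these surfaces was developed in \cite{RS,GMM}. Weingarten discs bounded by a circle were studied by Brito and Sa Earp \cite{BS} under additional hypotheses, and the reflection method applies when the relation forces convexity (cf. \cite{Ro}). As far as we know, the general question has remained open. It cannot be reduced to the case $b=0$ by passing to a parallel surface, because that surface may be singular and its boundary need not be a circle.

We approach the problem through the abstract theory of Codazzi pairs of Aledo, Espinar and G\'alvez \cite{AEG}, whose guiding idea is to work with pairs of quadratic forms other than the two fundamental forms of the given surface. The Codazzi equation is linear in the second form, so it holds for every pair $(I,\beta\,II-\alpha\,I)$. For suitable constants $\alpha,\beta$, the relation \eqref{lw} says that this pair also satisfies the Gauss equation of $\R^3$. The disc is then immersed in a second way, and the new boundary curve turns out to have the least bending energy that its length allows. We obtain the following:

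\begin{enumerate}
\item A sharp inequality on the boundary of a disc endowed with a Codazzi pair, whose equality case characterizes totally umbilical pairs (Theorems \ref{t1} and \ref{t2}).
\item The solution of the problem above for every relation \eqref{lw} in the three space forms: a linear Weingarten disc spanning a circle is a totally umbilical cap (Theorem \ref{main}).
\item Non spherical immersed discs of constant mean curvature in $\R^3$ whose boundary is a multiply covered circle (Theorem \ref{cover}). Thus, neither Theorem \ref{main} nor the theorem of \cite{Es,MN} extends to such boundaries.
\end{enumerate}

For $b=0$ the auxiliary immersion is a Lawson cousin \cite{La} of the disc. Lawson's correspondence also enters the proof in \cite{Es}, and we claim no novelty for that case of Theorem \ref{main}. The corresponding problem for non linear Weingarten relations is not settled here.

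In Section \ref{s2} we collect the facts on Codazzi pairs that will be needed, including the holomorphic quadratic differential of \cite{AEG}. Section \ref{s3} contains the abstract boundary inequalities.

We turn to space forms in Section \ref{s4}. There, a balancing formula shows that a circular boundary realizes equality in those inequalities. They apply to all elliptic relations in $\Sp^3$, and to all but two families of elliptic relations in $\R^3$ and $\Hy^3$. These two families and the non elliptic relations are treated by separate arguments.

The examples with multiply covered boundary are constructed in Section \ref{s5}, by bifurcation from branched spherical caps.

\section{Codazzi pairs with a linear relation}\label{s2}

Throughout the paper, $\Si$ is a compact, connected, oriented surface with non empty boundary. Unless otherwise stated, all objects are smooth up to the boundary. Our references for this section are \cite{Mi,AEG}.

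A \emph{Codazzi pair} $(I,II)$ on $\Si$ consists of a Riemannian metric $I$ and a quadratic form $II=I(S\,\cdot,\cdot)$ such that
\begin{equation}\label{codazzi}
\nabla_XSY-\nabla_YSX-S[X,Y]=0
\end{equation}
for all vector fields $X,Y$, where $\nabla$ is the Levi-Civita connection of $I$. We write $k_1\geq k_2$ for the eigenvalues of $S$, and $H=(k_1+k_2)/2$, $K=k_1k_2$. A point is \emph{umbilical} if $k_1=k_2$ there. The Gaussian curvature of $I$ is denoted by $K(I)$.

Along $\partial\Si$, let $s$ be the arc length, $T$ the unit tangent and $\nu$ the inner unit conormal. We put
$$
k_g=I(\nabla_TT,\nu),\qquad k_n=II(T,T),\qquad \tau=II(T,\nu).
$$

It is convenient to encode linear relations by polynomials. For $q(t)=q_2t^2+2q_1t+q_0$ we set
$$
q[S]=q_2K+2q_1H+q_0 .
$$
This expression is linear in $q$, and
\begin{equation}\label{square}
\ell^2[S]=\det(\beta S-\alpha\,Id)\qquad\mbox{for }\ \ell(t)=\beta t-\alpha .
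\end{equation}

\begin{definition}
A Codazzi pair is a linear Weingarten pair if $p[S]=0$ for some non constant polynomial $p(t)=bt^2+2at-c$. It is called elliptic, parabolic or hyperbolic according as $a^2+bc$ is positive, zero or negative.
\end{definition}

In the elliptic case the roots of $p$ are real and simple, and the pair singles out one of them.

\begin{lemma}\label{branch}
Let $(I,II)$ be an elliptic linear Weingarten pair. There is a root $\lambda$ of $p$ with the following properties:
\begin{enumerate}
\item $k_2\leq\lambda\leq k_1$, and a point where one of these is an equality is umbilical.
\item All the principal curvatures lie in an open interval $J\ni\lambda$ on which $p$ is strictly monotone. If $b=0$, then $J=\R$. If $p$ has a second root $\lambda'$, then $J$ is a half-line with endpoint $(\lambda+\lambda')/2$.
\item $H=f(H^2-K)$, where $f$ is smooth on $[0,\infty)$ and $4tf'(t)^2<1$.
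\end{enumerate}
\end{lemma}
\begin{proof}
If $b=0$, then $H$ is the only root of $p$ and everything is clear. Otherwise, write $p=b\,((t-\mu)^2-d^2)$ with $d>0$. The relation becomes
$$
(k_1-\mu)(k_2-\mu)=d^2 .
$$
Since $\Si$ is connected, both factors have one and the same sign on all of $\Si$. With that sign, we take $\lambda=\mu\pm d$ and $f(t)=\mu\pm\sqrt{d^2+t}$.
\end{proof}

We will use the following result from \cite[Section 4]{AEG}, which is due to Bryant \cite{Br} for surfaces in $\R^3$ and $\Hy^3$:
\begin{quote}
If a Codazzi pair satisfies $H=f(H^2-K)$ with $f$ smooth on $[0,\infty)$, there are a Riemannian metric $A$ and a quadratic differential $Q$, holomorphic with respect to $A$, whose zeros are exactly the umbilical points.
\end{quote}
Both $A$ and $Q$ are given by explicit pointwise formulas in $(I,II)$, so they are smooth up to the boundary. In our situation $A$ is a multiple of $a\,I+b\,II$.

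\begin{lemma}\label{hopf}
An elliptic linear Weingarten pair with $k_n\equiv\lambda$ and $\tau\equiv0$ on $\partial\Si$ is totally umbilical.
\end{lemma}
\begin{proof}
We have $ST=\lambda T$, so $Q$ vanishes on $\partial\Si$ by Lemma \ref{branch}. Extend $A$ slightly across $\partial\Si$ and take a conformal parameter around a boundary point. The coefficient of $Q$, extended by zero outside $\Si$, is continuous, and it is holomorphic off its zero set. By Rad\'o's theorem it is holomorphic, and hence it vanishes. Therefore $Q\equiv0$.
\end{proof}

\section{Boundary inequalities for Codazzi pairs}\label{s3}

In this section $\Si$ is a closed disc, and $L$ denotes the length of $\partial\Si$ for the metric $I$. No ambient space is given in advance.

\begin{theorem}\label{t1}
Let $(I,II)$ be a Codazzi pair on $\Si$ such that $K(I)=\ell^2[S]$ for some $\ell(t)=\beta t-\alpha$. Then
\begin{equation}\label{ineq1}
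\int_{\partial\Si}\left(k_g^2+\ell(k_n)^2\right)ds\ \geq\ \frac{4\pi^2}{L}.
\end{equation}
If equality holds, then $k_g^2+\ell(k_n)^2\equiv4\pi^2/L^2$. If in addition $k_n$ is constant, then $\beta\tau\equiv0$.
\end{theorem}
\begin{proof}
The pair $(I,\beta\,II-\alpha\,I)$ satisfies \eqref{codazzi}. By \eqref{square}, its extrinsic curvature is $K(I)$. As $\Si$ is simply connected, the fundamental theorem of surface theory gives an immersion of $\Si$ into $\R^3$ having this pair as its fundamental forms. Let $\widetilde N$ be its unit normal and $\gamma(s)$ its boundary curve. Then
\begin{equation}\label{frame}
\gamma''=k_g\nu+\ell(k_n)\widetilde N,\quad
\nu'=-k_g\gamma'+\beta\tau\widetilde N,\quad
\widetilde N'=-\ell(k_n)\gamma'-\beta\tau\nu .
\end{equation}

The curve $\gamma$ is closed, so the unit vector $\gamma'$ is $L$-periodic and has mean zero. Wirtinger's inequality gives
$$
\int_0^L|\gamma''|^2ds\ \geq\ \frac{4\pi^2}{L^2}\int_0^L|\gamma'|^2ds=\frac{4\pi^2}{L},
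$$
which is \eqref{ineq1}. Equality means that $\gamma'''=-(4\pi^2/L^2)\,\gamma'$. By \eqref{frame}, the three components of this equation are
$$
k_g^2+\ell(k_n)^2=\frac{4\pi^2}{L^2},\qquad k_g'=\beta\tau\,\ell(k_n),\qquad \beta k_n'=-\beta\tau\,k_g .
$$
If $k_n$ is constant, the first one shows that $k_g$ is constant and that $(k_g,\ell(k_n))\neq(0,0)$. The other two then give $\beta\tau\equiv0$.
\end{proof}

A linear Weingarten relation usually allows us to write $K(I)$ in the form $\ell^2[S]$ in two different ways. Using both of them, we get a rigidity statement.

\begin{theorem}\label{t2}
Let $(I,II)$ be an elliptic linear Weingarten pair on $\Si$, with polynomial $p$, such that $K(I)=K+\ep$ for a constant $\ep$. Suppose that $G(t)=t^2+\ep$ is positive at every root of $p$, and that
\begin{equation}\label{balance}
\int_{\partial\Si}p(k_n)\,ds=0 .
\end{equation}
Then
\begin{equation}\label{ineq2}
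\int_{\partial\Si}\left(k_g^2+k_n^2+\ep\right)ds\ \geq\ \frac{4\pi^2}{L},
\end{equation}
and equality implies that the pair is totally umbilical.
\end{theorem}
\begin{proof}
Let $\lambda$ be as in Lemma \ref{branch}. If $p$ has a second root $\lambda'$, we define two affine functions $\ell_\pm$ by
$$
\ell_\pm(\lambda)=\sqrt{G(\lambda)},\qquad \ell_\pm(\lambda')=\pm\sqrt{G(\lambda')} .
$$
If $b=0$, we put $\ell_\pm(t)=\sqrt{G(\lambda)}\pm(t-\lambda)$. In both cases $\ell_\pm^2-G$ vanishes at the roots of $p$, and its degree does not exceed that of $p$. Hence
$$
\ell_\pm^2=G+\sigma_\pm\,p
$$
for some constants $\sigma_\pm$. Since $\ell_+\neq\ell_-$ and $\ell_+(\lambda)=\ell_-(\lambda)\neq0$, we have $\sigma_+\neq\sigma_-$, and at least one of $\ell_\pm$ is non constant.

Now $\ell_\pm^2[S]=G[S]+\sigma_\pm\,p[S]=K(I)$, so Theorem \ref{t1} applies to both functions. By \eqref{balance}, each of the two inequalities \eqref{ineq1} coincides with \eqref{ineq2}.

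Assume that equality holds. Then
$$
k_g^2+\ell_+(k_n)^2=\frac{4\pi^2}{L^2}=k_g^2+\ell_-(k_n)^2
$$
at every boundary point, and so $(\sigma_+-\sigma_-)\,p(k_n)\equiv0$. As $k_n\in[k_2,k_1]\subset J$, it follows that $k_n\equiv\lambda$. The last assertion of Theorem \ref{t1}, for a non constant $\ell_\pm$, gives $\tau\equiv0$. We conclude by Lemma \ref{hopf}.
\end{proof}

\section{Surfaces spanning a circle in space forms}\label{s4}

Let $\M^3(\ep)$ denote $\Hy^3$, $\R^3$ or $\Sp^3$ for $\ep=-1,0,1$, respectively. We use coordinates $(x_0,x_1,x_2,x_3)$, and regard $\Sp^3$ as the unit sphere of $\R^4$ and $\R^3$ as the hyperplane $x_0=1$. We regard $\Hy^3$ as the sheet $x_0>0$ of $\met{x}{x}=-1$ in the Lorentz space with metric $-dx_0^2+dx_1^2+dx_2^2+dx_3^2$.

Up to an isometry, any circle of $\M^3(\ep)$ is
$$
\Gamma=\left\{x_0=\sqrt{1-\ep\rho^2},\quad x_1^2+x_2^2=\rho^2,\quad x_3=0\right\}
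$$
for some $\rho>0$. It has length $2\pi\rho$ and curvature $\kappa=\sqrt{\rho^{-2}-\ep}$, and it lies in the totally geodesic surface $P=\{x_3=0\}$.

\begin{definition}
An immersion $\psi:\Si\to\M^3(\ep)$ spans $\Gamma$ if it maps $\partial\Si$ diffeomorphically onto $\Gamma$.
\end{definition}

Let $N$ be a unit normal of $\psi$, with $dN=-d\psi\circ S$. The fundamental forms of $\psi$ are a Codazzi pair with $K(I)=K+\ep$. We can now state our main result.

\begin{theorem}\label{main}
Let $\Si$ be a closed disc and $\psi:\Si\to\M^3(\ep)$ an immersion which satisfies a relation \eqref{lw} and spans a circle $\Gamma$. Then $\psi$ is an embedding onto one of the discs bounded by $\Gamma$ in a totally umbilical surface.

In particular, if $\ep=0$, then $\psi(\Si)$ is a planar disc or a spherical cap.
\end{theorem}

We will prove this after four lemmas. In all of them $\psi$ satisfies \eqref{lw} and spans $\Gamma$, but $\Si$ may have any genus. The first one contains a balancing formula of a well known type (cf. \cite{Ro,RS,Lo1}).

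\begin{lemma}\label{circle}
Along $\partial\Si$ we have $k_g^2+k_n^2+\ep=\rho^{-2}$, and \eqref{balance} holds. Moreover, if $\kappa\neq0$ and $k_n$ is constant, then $\tau\equiv0$.
\end{lemma}
\begin{proof}
Let $x,n:\Si\to\R^2$ be the projections of $\psi$ and $N$ on the $(x_1,x_2)$-plane. On the boundary,
\begin{equation}\label{second}
\psi'=(0,x',0),\qquad -\rho^{-2}(0,x,0)=\psi''=k_g\nu+k_nN-\ep\psi .
\end{equation}
Taking squared norms we get the first identity. Since $\psi'''$ is parallel to $\psi'$, we also get $k_g'=\tau k_n$ and $k_n'=-\tau k_g$. Together with $k_g^2+k_n^2=\kappa^2$, this proves the last assertion.

From $dn=-dx\circ S$ we obtain
$$
dn_1\wedge dn_2=K\,dx_1\wedge dx_2,\qquad dn_1\wedge dx_2+dx_1\wedge dn_2=-2H\,dx_1\wedge dx_2 .
$$
Thus, the $1$-form
$$
\omega=b\det(n,dn)-2a\det(n,dx)-c\det(x,dx)
$$
satisfies $d\omega=2\,p[S]\,dx_1\wedge dx_2=0$. On $\partial\Si$, \eqref{second} gives $\met{n}{x'}=0$ and $\met{n}{x}=-\rho^2k_n$, that is, $n=-k_n\,x$. So $\omega=p(k_n)\det(x,x')\,ds$ there. As $\det(x,x')$ is a non zero constant, \eqref{balance} follows from Stokes' theorem.
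\end{proof}

A hyperbolic relation is already excluded by \eqref{balance}, because $p$ has no real roots in that case. For parabolic relations we adapt the classical study of surfaces with a constant principal curvature \cite{ST}.

\begin{lemma}\label{parabolic}
If $p=b\,(t-\lambda)^2$, then $\psi$ is totally umbilical.
\end{lemma}
\begin{proof}
The operator $B=S-\lambda\,Id$ satisfies \eqref{codazzi} and $\det B=0$. By \eqref{balance} we have $k_n\equiv\lambda$. Hence $\det B=-\tau^2$ on $\partial\Si$, and so $BT=0$.

Suppose that the open set $U=\{B\neq0\}$ is not empty. On $U$ take local orthonormal fields with $Be_1=0$ and $Be_2=\mu e_2$, where $\mu=\operatorname{tr}B\neq0$. Let $w=1/\mu$, and let primes denote derivatives along $e_1$. The Codazzi equation for $B$ reads
$$
\nabla_{e_1}e_1=0,\qquad \nabla_{e_2}e_1=\frac{w'}{w}\,e_2 .
$$
Therefore $K(I)=-w''/w$. Since $K(I)=\ep+\lambda^2+\lambda\mu$, we get
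\begin{equation}\label{ode}
w''+(\lambda^2+\ep)\,w+\lambda=0 .
\end{equation}

The line field $\ker B$ is tangent to $\partial\Si$ at the points of $U\cap\partial\Si$. So its integral curves can only cease to exist in finite time if $\mu$ tends to zero along them, and this is prevented by \eqref{ode}. Hence they are defined on all of $\R$.

Along such a curve we have $\psi''=\lambda N-\ep\psi$ and $N'=-\lambda\psi'$, so $\psi'''=-(\lambda^2+\ep)\psi'$. As $\psi$ is bounded and non constant on the curve, $\lambda^2+\ep>0$. Then $w$ oscillates sinusoidally about $-\lambda/(\lambda^2+\ep)$ without vanishing, which forces
$$
|w|\leq\frac{2|\lambda|}{\lambda^2+\ep}.
$$
Thus $|\mu|$ is bounded away from zero on $U$. So $U$ is closed, and $U=\Si$. Now $\ker B$ is a line field on $\Si$ tangent to the boundary. This contradicts the Poincar\'e--Hopf theorem, since $\partial\Si$ is connected and so $\chi(\Si)$ is odd.
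\end{proof}

Next we deal with the elliptic relations to which Theorem \ref{t2} does not apply. They only occur for $\ep\leq0$, and then $\kappa>0$. Replacing $N$ by $-N$ if necessary, we assume from now on that the root $\lambda$ of Lemma \ref{branch} is non negative.

Let $e_r$ be the outer unit normal of $\Gamma$ in $P$, and $e_3=(0,0,0,1)$. We define the contact angle $\theta$ by $\nu=-\cos\theta\,e_r+\sin\theta\,e_3$, so that
\begin{equation}\label{angle}
k_n^2=\kappa^2\sin^2\theta .
\end{equation}

The following barrier argument is standard for constant mean curvature (see \cite{Lo1}).

\begin{lemma}\label{barrier}
If the relation is elliptic and $\lambda^2+\ep\leq0$, then $\psi$ is totally umbilical.
\end{lemma}
\begin{proof}
If $\ep=0$, then $\lambda=0$ and $K\leq0$. So $\psi(\Si)$ lies in the convex hull of $\Gamma$, and it is planar.

Let $\ep=-1$ and $0\leq\lambda\leq1$. Take any $y\in\R$ such that
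\begin{equation}\label{admissible}
\lambda^2(y^2+\rho^2)<1+\rho^2 ,
\end{equation}
and put $v=(-1,0,0,y)$, $\varphi=\met{\psi}{v}$, $h=\met{N}{v}$. The function $\varphi$ equals $\varphi_0=\sqrt{1+\rho^2}$ on $\partial\Si$, and its Hessian is $h\,II+\varphi\,I$.

Suppose that $\varphi$ attains its maximum at an interior point. There we have $v=hN-\varphi\psi$, so $h^2=y^2-1+\varphi^2$. By \eqref{admissible},
$$
(1-\lambda^2)\,\varphi^2\geq(1-\lambda^2)\,\varphi_0^2>\lambda^2(y^2-1),
$$
that is, $\varphi>\lambda|h|$. We also have $hk_i\leq-\varphi$ for $i=1,2$. Hence $k_1$ and $k_2$ have the same sign and $|k_i|>\lambda$, which contradicts $k_2\leq\lambda\leq k_1$.

Therefore $\varphi\leq\varphi_0$, and so $\met{\nu}{v}\leq0$ on $\partial\Si$. As $\met{e_r}{v}=\rho$, this means $y\sin\theta\leq\rho\cos\theta$. Using both $y$ and $-y$, we obtain $(y^2+\rho^2)\sin^2\theta\leq\rho^2$ for all $y$ satisfying \eqref{admissible}. Since $1+\rho^2=\kappa^2\rho^2$, it follows from \eqref{angle} that $k_n^2\leq\lambda^2$.

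Now $k_n\in J$ and $k_n\leq\lambda$, so $p(k_n)$ does not change sign. Lemma \ref{circle} gives $k_n\equiv\lambda$ and $\tau\equiv0$, and Lemma \ref{hopf} applies.
\end{proof}

\begin{lemma}\label{convex}
If the relation is elliptic, $\ep\leq0$ and $k_2>0$, then $\psi$ is totally umbilical.
\end{lemma}
\begin{proof}
Let us first see that $\psi$ is an embedding. Consider the immersion $(x_1,x_2,x_3)/x_0$ of $\Si$ into $\R^3$. For $\ep=-1$ this is the Klein model, and passing to it multiplies $II$ by a positive function. So this immersion has positive curvature, and it spans a horizontal circle.

Let $h=x_3/x_0$. Since $k_n>0$, \eqref{angle} shows that $\sin\theta\neq0$, and we may assume that $h$ increases along $\nu$. The critical points of $h$ are non degenerate extrema, so their number is $\chi(\Si)\leq1$. Hence the maximum is the only critical point, and $h>0$ in the interior of $\Si$. The level sets $h=t$, for $0\leq t<\max h$, form a smooth family of closed planar curves with nowhere vanishing curvature. Their rotation index is $\pm1$, as it is for $t=0$. So they are embedded, and so is $\psi$.

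Let $D\subset P$ be the open disc bounded by $\Gamma$. Then $\psi(\Si)\cup D$ bounds a domain on one side of $P$, and $N$ points into this domain, as one sees at the highest point. By item 3 of Lemma \ref{branch}, our surfaces satisfy the interior and boundary maximum principles (see \cite{RS}).

We apply Alexandrov reflection with the totally geodesic planes orthogonal to a geodesic of $P$ through the center of $\Gamma$. These reflections preserve each side of $P$. As long as the moving plane $\Pi$ has not reached the center, the reflected arc of $\Gamma$ lies in $D$ except for its endpoints. Moreover, the surface is not orthogonal to $\Pi$ at those endpoints, because $\met{N}{e_r}\neq0$. So a first contact before the center would occur away from $\Gamma$. The maximum principle would then make $\Pi$ a plane of symmetry of the surface, and hence of $\Gamma$, which is impossible. Thus the process reaches the center from both sides, and the central plane is a plane of symmetry.

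It follows that $\psi$ is rotational, so $k_n$ is constant. Lemma \ref{circle} gives $k_n\equiv\lambda$ and $\tau\equiv0$, and we conclude by Lemma \ref{hopf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\psi$ is totally umbilical. By Lemmas \ref{circle} and \ref{parabolic}, we may assume that the relation is elliptic. Let $G(t)=t^2+\ep$.

Suppose that $G$ is positive at every root of $p$. By Lemma \ref{circle}, \eqref{balance} holds, and since $L=2\pi\rho$,
$$
\int_{\partial\Si}\left(k_g^2+k_n^2+\ep\right)ds=\frac{L}{\rho^2}=\frac{4\pi^2}{L}.
$$
So $\psi$ is totally umbilical by Theorem \ref{t2}.

If $G(\lambda)\leq0$, we use Lemma \ref{barrier}. In the remaining case $p$ has a second root $\lambda'$ with $G(\lambda')\leq0<G(\lambda)$. Then $\ep\leq0$ and $\lambda>|\lambda'|$, so the half-line $J$ is contained in $(0,\infty)$. Thus Lemma \ref{convex} applies.

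Therefore $\psi(\Si)$ lies in a complete totally umbilical surface. Adding a point to it if necessary, we view this surface as a sphere, which $\Gamma$ divides into two discs. Attach to $\Si$, along its boundary, the disc that lies on the side opposite to $\nu$. We obtain a local homeomorphism from a closed connected surface onto the sphere, and this must be a homeomorphism. So $\psi$ is an embedding onto the other disc.
\end{proof}

\begin{remark}
The assumption that $\Si$ is a disc is only used when Theorem \ref{t2} is applied. It cannot be dropped there, as the examples in \cite{Ka} show.
\end{remark}

\section{Multiply covered circles}\label{s5}

If $\partial\Si$ covers $\Gamma$ more than once, Lemma \ref{circle} remains true, but the inequality \eqref{ineq2} becomes strict. We finish by showing that Theorem \ref{main} is false in this situation.

\begin{theorem}\label{cover}
For every odd $m\geq3$ there is an immersion of the closed disc into $\R^3$ with $H\equiv1$ which is not totally umbilical, and whose restriction to the boundary is an $m$-sheeted covering of a circle.
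\end{theorem}

The examples bifurcate from an $m$-fold cover of a large spherical cap, branched at its center. We use the spinor representation of surfaces (see \cite{Ta}), in which the branch point causes no singularity in the equations, and the bifurcation scheme of Crandall and Rabinowitz \cite{CR}.

Let $\D$ be the closed unit disc, with $z=|z|e^{i\vartheta}$. For $\Phi=(\phi,\xi):\D\to\C^2$ put
$$
{\cal D}\Phi=\left(\phi_{\zb}-\tfrac12|\Phi|^2\,\bar\xi,\ \ \xi_{\zb}+\tfrac12|\Phi|^2\,\bar\phi\right).
$$
If ${\cal D}\Phi=0$, the right hand sides of
\begin{equation}\label{spinor}
dF=\phi^2dz-\bar\xi^{\,2}d\zb,\qquad dh=2\re(\phi\,\xi\,dz)
\end{equation}
are closed forms. They define, up to a translation, a conformal map $X=(F,h):\D\to\C\times\R$ with $|dX|=|\Phi|^2|dz|$. This map is an immersion with $H=1$ wherever $\Phi\neq0$.

Write $m=2n-1$, with $n\geq2$. For $r>0$ and $g=rz^m$, we have the solutions
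$$
\phi_r=\frac{\sqrt{2mr}\,z^{n-1}}{1+|g|^2},\qquad \xi_r=-\bar g\,\phi_r,\qquad
X_r=(F_r,h_r)=\frac{(2g,\,1-|g|^2)}{1+|g|^2}.
$$
So $X_r$ is a branched cap of the unit sphere. Its boundary covers $m$ times the parallel at height $\eta(r)=(1-r^2)/(1+r^2)$.

Let $E$ be the space of pairs $\Phi$ in the Sobolev space $W^{3,2}(\D)$ of the form
$$
\phi=e^{i(n-1)\vartheta}\sum_{l\in\mathbb{Z}}a_l(|z|)\,e^{iln\vartheta},\qquad
\xi=e^{-in\vartheta}\sum_{l\in\mathbb{Z}}b_l(|z|)\,e^{iln\vartheta},
$$
with $a_l,b_l$ real. Let $E'\subset W^{2,2}(\D)$ be defined in the same way, with the prefactors $e^{in\vartheta}$ and $e^{-i(n-1)\vartheta}$. Then ${\cal D}$ maps $E$ smoothly into $E'$. For $l\geq0$, the terms with indices $\pm l$ will be called the \emph{mode} $l$. As $\Phi_r=(\phi_r,\xi_r)$ is in mode $0$, the linearization ${\cal L}_r$ of ${\cal D}$ at $\Phi_r$ preserves the modes.

If $\dot\Phi=(\dot\phi,\dot\xi)\in\ker{\cal L}_r$, the linearization of \eqref{spinor} defines a variation $\dot X=(\dot F,\dot h)$ of $X_r$. We normalize it to have mean zero on $\partial\D$, and we put $u=\met{X_r}{\dot X}$.

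\begin{lemma}\label{modes}
In each mode, ${\cal L}_r$ is surjective. In mode $0$ its kernel is spanned by $\partial_r\Phi_r$, for which $u=-\eta(r)\eta'(r)$ on $\partial\D$. In mode $l\geq1$ its kernel has a basis of two elements. The first one has $u\equiv0$ and $\dot h\not\equiv0$ on $\partial\D$. For the second one, $u$ equals
$$
u_l=|g|^{ln/m}\left(\frac{ln}{m}+h_r\right)\cos(ln\vartheta).
$$
Moreover, on the kernel in mode $1$ we have $u=C(r)\,\dot\xi(0)\,u_1$, with $C(r)>0$.
\end{lemma}
\begin{proof}
The operator $\partial_{\zb}:E\to E'$ is surjective. Its kernel is spanned by $(z^{n-1},0)$ in mode $0$, and by $(z^{n-1+ln},0)$ and $(0,z^{(l-1)n})$ in mode $l\geq1$. Since ${\cal L}_r-\partial_{\zb}$ is compact, ${\cal L}_r$ has index $1$ in mode $0$ and index $2$ in the other modes. So, to prove surjectivity, it suffices to bound the dimension of each kernel by the index.

Let $\dot\Phi$ be in the kernel, in mode $l\geq1$. Away from $z=0$, the variation $\dot X$ preserves conformality and mean curvature to first order. Hence $u$ is a bounded solution of $\Delta u+2u=0$, for the metric induced by $X_r$, of the form $u_0(|z|)\cos(ln\vartheta)$. The resulting ordinary differential equation has exponents $\pm ln$ at the origin, and its bounded solutions give the multiples of $u_l$.

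If $u\equiv0$, then $\dot X=dX_r(V)$ for a holomorphic vector field $V$ on the punctured disc. This field has the form $V=(c_1z^{1+ln}+c_2z^{1-ln})\,\partial_z$ with $c_1,c_2\in\R$. As $\dot F$ has no term independent of $\vartheta$, we have $\dot F(0)=0$. Then \eqref{spinor} gives $\dot F=O(|z|^n)$. But $c_2\neq0$ would make $\dot F$ of order $|z|^{m-ln}$, and $m-ln<n$. So $c_2=0$.

Since $\dot X$ determines $\dot\Phi$, the kernel has dimension at most $2$, and hence exactly $2$. Both kinds of elements therefore occur. For $V=z^{1+ln}\partial_z$, the function $\dot h$ is a non zero multiple of $\cos(ln\vartheta)$ on $\partial\D$.

In mode $0$ the same argument shows that $u$ is a multiple of $h_r$. After a vertical translation, $\dot X$ is then a multiple of $dX_r(z\partial_z)$. So the kernel is spanned by $\partial_r\Phi_r$. Its normalized variation is $\dot X=\partial_rX_r-(0,\eta'(r))$, which gives the stated value of $u$.

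Finally, in mode $1$ we have $\dot h(0)=0$ and $\dot h_z=\sqrt{2mr}\,z^{n-1}(\dot\xi(0)+o(1))$ as $z\to0$. Since $F_r=O(|z|^m)$ and $h_r(0)=1$, we get
$$
u=\frac{2\sqrt{2mr}}{n}\,\dot\xi(0)\re z^n+o(|z|^n).
$$
Comparing this with $u_1$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For any $\Phi\in E$, the tangential parts of \eqref{spinor} on $\partial\D$ are
$$
F_\vartheta=i\,(z\phi^2+\zb\,\bar\xi^{\,2}),\qquad h_\vartheta=2\re(iz\phi\,\xi).
$$
Both have mean zero, by the definition of $E$. So they define a closed curve $X=(F,h)$, which we normalize to have mean $(0,\eta(r))$. When ${\cal D}\Phi=0$, this curve is the boundary of the surface \eqref{spinor}. We want to solve
\begin{equation}\label{problem}
{\cal D}\Phi=0\ \mbox{ in }\D,\qquad h=\eta(r)\ \mbox{ and }\ |X|^2=1\ \mbox{ on }\partial\D .
\end{equation}

Let $Z$ be the space of even, $2\pi/n$-periodic functions in $W^{7/2,2}(\partial\D)$, and let $Z_0\subset Z$ consist of those with mean zero. Let $\Lambda:Z\to Z$ be the projection that deletes the Fourier term in $\cos(n\vartheta)$. Consider the smooth map
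$$
{\cal G}(r,\Phi)=\left({\cal D}\Phi,\ h-\eta(r),\ \Lambda(|X|^2-1),\ \xi(0)\right)\in E'\times Z_0\times\Lambda Z\times\R ,
$$
which vanishes at $(r,\Phi_r)$. Choose $r_0$ with $\eta(r_0)=-n/m$. We claim that the derivative of ${\cal G}$ with respect to $\Phi$ at $(r_0,\Phi_{r_0})$ is an isomorphism.

To see that it is Fredholm, differentiate its boundary components with respect to $\vartheta$. Up to compact terms and an invertible linear combination, we obtain the operator $\partial_{\zb}$ with the boundary operators
$$
\re\left(iz\,(\xi_r\dot\phi+\phi_r\dot\xi)\right),\qquad
\re\left(iz\,(\bar F_r\phi_r\dot\phi-F_r\xi_r\dot\xi)\right).
$$
The determinant of their coefficients is $-F_r\xi_r^2-\bar F_r\phi_r^2=-2\bar g\,\phi_r^2$, up to the factor $(iz)^2$, and it does not vanish on $\partial\D$. So this is a Riemann--Hilbert problem with totally real boundary conditions, which is Fredholm \cite[Appendix C]{MS}.

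By Lemma \ref{modes}, the derivative is bijective in every mode. In mode $0$ this follows from $\eta(r_0)\eta'(r_0)\neq0$. In mode $l\geq2$ it follows from $ln/m+\eta(r_0)\neq0$. In mode $1$ it holds because $\dot\xi(0)$ vanishes on the first element of the basis, but not on the second. Thus the derivative is injective and has closed, dense range, which proves the claim.

The implicit function theorem now gives a smooth family $\Phi(r,t)$, for $(r,t)$ near $(r_0,0)$, such that
$$
{\cal G}(r,\Phi(r,t))=(0,0,0,t),\qquad \Phi(r,0)=\Phi_r .
$$
It solves \eqref{problem} exactly when the coefficient $\delta(r,t)$ of $\cos(n\vartheta)$ in $|X|^2-1$ vanishes. We have $\delta(r,0)=0$. Moreover, $\partial_t\Phi(r,0)$ lies in the kernel of ${\cal L}_r$ in mode $1$ and has $\dot\xi(0)=1$. So, by Lemma \ref{modes},
$$
\partial_t\delta(r,0)=2\,C(r)\,r^{n/m}\left(\frac nm+\eta(r)\right),
$$
which has a simple zero at $r_0$. Applying the implicit function theorem to $\delta(r,t)/t$, we find $r(t)\to r_0$ such that $\Phi=\Phi(r(t),t)$ solves \eqref{problem} for all small $t$.

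Let us check that $\Phi$ has no zeros for small $t\neq0$. We can write $\Phi=\Phi_r+t\,\Psi$, where $\Psi$ is bounded in $C^1$ and its second component equals $1$ at the origin. If $\phi(z)=0$, then $\phi_r(z)=O(t)$, so $z\to0$ as $t\to0$. Hence $\xi_r(z)=-\bar g(z)\phi_r(z)=o(t)$, and $\xi(z)=t+o(t)\neq0$.

Thus $X$ is a $C^{2}$ immersion of $\D$ with $H=1$. Its boundary lies on a circle and is $C^1$-close to that of $X_{r_0}$, so it covers the circle $m$ times. Writing the surface locally as a graph, elliptic regularity shows that it is smooth up to the boundary.

Finally, suppose that $X$ is totally umbilical, so that it takes values in a sphere. Attach to $\D$ an $m$-fold cover of the cap on the opposite side of the circle, branched only at its center. This gives a connected branched covering of the sphere with exactly one branch point. That is impossible, since the complement of a point in the sphere is simply connected.
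\end{proof}

\end{document}
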